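\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nm}[1]{|#1|_M}

\title{Global convergence of the Dirichlet--Neumann method\\ for quasilinear and degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nonlinear elliptic equations in more than one dimension, the Dirichlet--Neumann method has been known to converge only in the semilinear case and only from initial guesses near the solution. We prove global convergence for monotone quasilinear equations on Lipschitz domains, with or without variational structure. For uniformly elliptic equations with monotonicity and Lipschitz constants $m_i$ and $L_i$ on the two subdomains, the classical method converges linearly if $(m_1/L_1)^2+(m_2/L_2)^2\geq1$, and this condition is sharp. If the relaxation step averages over earlier iterates, no condition is needed, and the rate is mesh independent and essentially optimal. For equations with a $p$-structure, $1<p<\infty$, decreasing relaxation parameters give convergence for arbitrary data, and we characterize linear convergence by an extension inequality. For the $p$-Laplacian the classical relaxation suffices. The main idea is to treat the whole sequence of iterates as the unknown and to test the equation with convolutions in the iteration index.
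\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain. This paper is about solving the quasilinear elliptic equation
\begin{equation}\label{eq:strong}
\left\{\begin{aligned}
-\nabla\cdot\alpha(x,u,\nabla u)+\beta(x,u,\nabla u)&=f&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
by the Dirichlet--Neumann method. For linear equations that are symmetric, or have a small skew-symmetric part, the method converges at a mesh independent rate~\cite{QV,TW}. The first proofs for nonlinear equations~\cite{BKS,CGKV} were confined to one dimension. Engstr\"om~\cite{E} treated semilinear equations in two and three dimensions and proved linear convergence from initial guesses close to the solution, using a symmetric and Lipschitz continuous Fr\'echet derivative. The experiments in~\cite{E} show linear, mesh independent convergence also for a $p$-Laplace equation, which lies outside that theory. We know of no earlier convergence theorem for the method applied to quasilinear equations with $d\geq2$.

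Other nonoverlapping methods are better understood. The Robin--Robin method converges for equations with a $p$-structure, without a rate and under a regularity assumption on the flux~\cite{EHrr}. A primal--dual method converges for convex energies~\cite{ABC}. Modified Neumann--Neumann and Dirichlet--Neumann methods converge linearly for uniformly monotone elliptic and parabolic equations, respectively, but they require an auxiliary linear problem~\cite{EHnn,EHpar}. Our aim is a comparable theory for a method that solves nothing but Dirichlet and Neumann problems for the equation itself.

Let $\Omega_1,\Omega_2$ be disjoint subdomains with $\overline\Omega=\overline\Omega_1\cup\overline\Omega_2$ and interface $\Gamma=(\partial\Omega_1\cap\partial\Omega_2)\setminus\partial\Omega$. Given $\eta^n$ on $\Gamma$, one \emph{sweep} of the method computes the solution $u_1^{n+1}$ of the equation in $\Omega_1$ that equals $\eta^n$ on $\Gamma$. It then computes the solution $u_2^{n+1}$ in $\Omega_2$ that has the same flux across $\Gamma$ as $u_1^{n+1}$. Both functions vanish on $\partial\Omega$. We write $\Psi\eta^n$ for the trace of $u_2^{n+1}$ on $\Gamma$, so that $\Psi=S_2^{-1}(-S_1)$ in terms of the Steklov--Poincar\'e operators. The \emph{classical relaxation} is
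\begin{equation}\label{eq:classical}
\eta^{n+1}=s\Psi\eta^n+(1-s)\eta^n .
\end{equation}
It averages the earlier traces $\Psi\eta^n,\Psi\eta^{n-1},\dots$ with geometric weights. We also use two other averages, the \emph{fractional relaxation}~\eqref{eq:fractional} and the \emph{harmonic relaxation}~\eqref{eq:harmonic}. Both contain~\eqref{eq:classical} as a special case, and neither needs additional subdomain solves. Our convergence results hold for every initial guess, and they are the following.
\begin{itemize}
\item Let the equation be uniformly monotone and Lipschitz continuous with constants $m_i,L_i$ on $\Omega_i$. The classical method converges linearly for small $s$ if
\begin{equation}\label{eq:sharp}
(m_1/L_1)^2+(m_2/L_2)^2\geq1 .
\end{equation}
For any ratios that violate~\eqref{eq:sharp}, there is an equation for which every choice of real parameters $s=s_n$ fails (Corollary~\ref{cor:uniform} and Theorem~\ref{thm:counter}).
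\item With fractional relaxation the method converges linearly for \emph{all} such equations, at a mesh independent rate. No linear combination of the traces with prescribed coefficients gives a better exponent in the iteration count (Theorems~\ref{thm:abstract} and~\ref{thm:counter}).
\item For the $p$-Laplace equation, $1<p<\infty$, and other variational equations with a $p$-structure, the classical method converges for arbitrary data if $s_n\to0$ and $\sum s_n=\infty$. Without variational structure, restarted harmonic relaxation converges (Theorems~\ref{thm:classical} and~\ref{thm:harmonic}).
\item For equations with a $p$-structure, linear convergence with fixed parameters is equivalent to an extension inequality at the solution (Theorem~\ref{thm:iff}). We verify this inequality when $\Gamma$ avoids the critical points of $u$, and for some critical points on $\Gamma$ (Theorem~\ref{thm:extension}).
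\end{itemize}
We do not treat cross points or nonmonotone equations such as those of~\cite{BKS}. Our assumptions on $\beta$ cover both examples of~\cite{E}, but not its whole semilinear class.

Several ingredients come from elsewhere. Averaged iterations go back to Mann~\cite{Mann}. The multiplier method is due to Zames and Falb~\cite{ZF}; see~\cite{SK} for maps that are not gradients and~\cite{LRP} for exponential weights. We use the homotopy argument of~\cite{MR}, and the triangle inequality for angles as in the small angle theorem of~\cite{CZK}. That theorem does not apply directly, because~\eqref{eq:classical} contains a delay and the angle of a slow average is close to $\pi/2$. We remove the delay by a correction of the test function, and we share the phase of the average between the subdomains in a norm adapted to it. The Hilbert transform in physical time was used for domain decomposition in~\cite{EHpar}. In the variational case~\eqref{eq:classical} is a generalized conditional gradient method, and the proof of Theorem~\ref{thm:classical} follows the usual pattern for such methods~\cite{BLM,Pena}. We measure errors with shifted $N$-functions~\cite{DE}, as Lee and Park~\cite{LP} do with the equivalent quasi-norm for overlapping Schwarz methods.

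Section~\ref{sec:abstract} contains the abstract theorem in Hilbert spaces. Section~\ref{sec:weak} introduces the equations, and Section~\ref{sec:trans} the transmission problem and the extension inequality. The convergence theorems are proved in Section~\ref{sec:conv} and the counterexamples in Section~\ref{sec:counter}. The letters $c,C$ stand for generic positive constants, and $a\simeq b$ means $ca\leq b\leq Ca$.

\section{Abstract theorem on nonsymmetric splittings in Hilbert spaces}\label{sec:abstract}
Let $V_1,V_2,\Lambda$ be real Hilbert spaces and let $T_i:V_i\to\Lambda$ be bounded linear operators with bounded linear right inverses $R_i$. Put $V=\{(v_1,v_2)\in V_1\times V_2:T_1v_1=T_2v_2\}$. Let $f_i\in V_i^*$ and let $A_i:V_i\to V_i^*$ satisfy, with $0<m_i\leq L_i$,
\begin{equation}\label{eq:mL}
\langle A_iv-A_iw,v-w\rangle\geq m_i\|v-w\|_{V_i}^2,\qquad \|A_iv-A_iw\|_{V_i^*}\leq L_i\|v-w\|_{V_i}.
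\end{equation}
By the Browder--Minty theorem~\cite[Theorem~26.A]{Z} there is a unique $(u_1,u_2)\in V$ with
\begin{equation}\label{eq:problem}
\langle A_1u_1-f_1,v_1\rangle+\langle A_2u_2-f_2,v_2\rangle=0\qquad\text{for all }(v_1,v_2)\in V,
\end{equation}
and we put $\eta=T_iu_i$. The sweep with datum $\mu\in\Lambda$ is the pair $(w_1,w_2)\in V_1\times V_2$ such that
\begin{equation}\label{eq:sweep}
T_1w_1=\mu,\qquad\langle A_1w_1-f_1,v_1\rangle+\langle A_2w_2-f_2,v_2\rangle=0\quad\text{for all }(v_1,v_2)\in V.
\end{equation}
The choice $v_2=0$ gives a Dirichlet problem for $w_1$, and then $v_1=R_1T_2v_2$ gives a Neumann problem for $w_2$. Both are uniquely solvable, and we set $\Psi\mu=T_2w_2$. The sweep with datum $\eta$ is $(u_1,u_2)$, and the sweep with datum $\eta^n$ is denoted by $(u_1^{n+1},u_2^{n+1})$.

If $e_i$ and $q_i$ are the differences of $w_i$ and of $A_iw_i$ between two sweeps, then
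\begin{equation}\label{eq:orth}
\langle q_1,v_1\rangle+\langle q_2,v_2\rangle=0\qquad\text{for all }(v_1,v_2)\in V.
\end{equation}
Testing with $(e_1-R_1T_1e_1,0)$ and $(R_1T_2e_2,e_2)$ shows that the sweep, and hence $\Psi$, is Lipschitz continuous in $\mu$. For $V_i=\Lambda$ and $T_i=I$ we obtain the splitting considered in~\cite[Section~2]{E}.

For $0<\delta\leq2$ and $0<s<1$ define $\rho$ and $a_j$ by
\[
\rho=(1-s^{1/\delta})^{1/2},\qquad\sum_{j\geq0}a_jz^j=s(1-\rho^2z)^{-\delta}.
\]
The weights $a_j=s\binom{j+\delta-1}{j}\rho^{2j}$ are positive and sum to one. The fractional relaxation of order $\delta$ is
\begin{equation}\label{eq:fractional}
\eta^{n+1}=\sum_{j=0}^na_j\Psi\eta^{n-j}+\Bigl(\sum_{j>n}a_j\Bigr)\eta^0 .
\end{equation}
For $\delta=1$ we have $a_j=s(1-s)^j$, and~\eqref{eq:fractional} is the classical relaxation. Finally, let
\[
\theta_i=\arccos\frac{m_i}{L_i}\in[0,\pi/2),\qquad\delta_*=2-\frac2\pi(\theta_1+\theta_2)\in(0,2],\qquad\kappa=\|R_1T_2\|^2\frac{L_1}{m_2}.
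\]
Note that $\delta_*\geq1$ is equivalent to~\eqref{eq:sharp}.

\begin{theorem}\label{thm:abstract}
Suppose that~\eqref{eq:mL} holds and let $0<\delta\leq\delta_*$. There is $s_0>0$, depending only on $\theta_1,\theta_2,\delta$ and an upper bound for $\kappa$, such that for $0<s\leq s_0$ and every $\eta^0\in\Lambda$ the iteration~\eqref{eq:fractional} satisfies
\[
\|\eta^n-\eta\|_\Lambda+\sum_{i=1}^2\|u_i^{n+1}-u_i\|_{V_i}\leq C\,(1-s^{1/\delta})^{n/2}\,\|\eta^0-\eta\|_\Lambda .
\]
The constant $C$ depends only on $s,\delta,m_i,L_i$ and bounds for $\|T_i\|,\|R_i\|$. If $\delta<\delta_*$, one can take $s_0=\min(1/2,c/\kappa)$ with $c=c(\theta_1,\theta_2,\delta)$.
\end{theorem}

\begin{proof}
We identify $V_i^*$ with $V_i$ and assume $s\leq1/2$, so that $\rho\geq1/2$.

\emph{Step 1: the equation for the sequence of errors.}
For a Hilbert space $X$ let $\ell_\rho(X)$ be the space of sequences $(v^n)_{n\in\Z}$ with inner product $(v,w)_\rho=\sum_n\rho^{-2n}(v^n,w^n)_X$. Put $\hat v(\omega)=\sum_n\rho^{-n}v^ne^{\ii n\omega}$ for $|\omega|<\pi$. A bounded function $h$ with $h(-\omega)=\overline{h(\omega)}$ defines an operator on $\ell_\rho(X)$ by $\widehat{hv}=h\hat v$, which we denote by the same letter. These operators commute with each other and with $T_i$ and $R_i$. The convolution $(Gy)^n=\sum_{j\geq0}a_jy^{n-1-j}$ corresponds to
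\[
G(\omega)=\frac{s\,e^{\ii\omega}}{\rho\,(1-\rho e^{\ii\omega})^{\delta}}=|G(\omega)|e^{\ii\psi(\omega)},\qquad\psi=\omega+\delta\chi,\quad\chi=-\arg(1-\rho e^{\ii\omega}).
\]
We consider the equations
\begin{equation}\label{eq:loop}
x=tGy+g,\qquad y^n=\Psi(\eta+x^n)-\eta,\qquad 0\leq t\leq1 .
\end{equation}
The errors $x^n=\eta^n-\eta$, extended by zero to $n<0$, solve~\eqref{eq:loop} with $t=1$. Here $g^n=(\sum_{j\geq n}a_j)x^0$ for $n\geq0$ and $g^n=0$ for $n<0$. Since $a_j=O(j\rho^{2j})$, we have $\|g\|_\rho\leq C\|x^0\|_\Lambda$. It therefore suffices to prove that $\|x\|_\rho\leq C\|g\|_\rho$.

\emph{Step 2: an inner product that preserves~\eqref{eq:mL}.}
Let
\[
M=1/|G|=(\rho/s)(1+\rho^2-2\rho\cos\omega)^{\delta/2}=\sum_kM_ke^{\ii k\omega},
\]
and put $[v,w]=(Mv,w)_\rho$ and $\nm{v}=[v,v]^{1/2}$. Since $\delta/2\leq1$, the binomial series in $\cos\omega$ has nonpositive coefficients after the constant term. Hence $M_k=M_{-k}\leq0$ for $k\neq0$. The series
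\[
\sum_kM_kz^k=(\rho/s)(1-\rho z)^{\delta/2}(1-\rho/z)^{\delta/2}
\]
converges absolutely for $\rho\leq|z|\leq1/\rho$ and vanishes at $z=\rho$. Expanding the products on the right below therefore gives
\begin{equation}\label{eq:dirichletform}
[v,w]=\sum_{n,m}M_{n-m}\rho^{-n-m}(v^n,w^m)=\frac12\sum_{n\neq m}|M_{n-m}|\rho^{-n-m}(v^n-v^m,w^n-w^m).
\end{equation}
Now let $x,g\in\ell_\rho(\Lambda)$ satisfy~\eqref{eq:loop}. Let $u_i+e_i^n$, $i=1,2$, be the sweep with datum $\eta+x^n$, and put $q_i^n=A_i(u_i+e_i^n)-A_iu_i$. These sequences belong to $\ell_\rho$, and $T_1e_1=x$, $T_2e_2=y$. We apply~\eqref{eq:mL} to each term of~\eqref{eq:dirichletform} for $i=1$, and to each term of $(\cdot,\cdot)_\rho$ for $i=2$. This gives
\begin{equation}\label{eq:angles}
\begin{aligned}
[q_1,e_1]&\geq m_1\nm{e_1}^2,&\qquad\nm{q_1}&\leq L_1\nm{e_1},\\
(q_2,e_2)_\rho&\geq m_2\|e_2\|_\rho^2,&\|q_2\|_\rho&\leq L_2\|e_2\|_\rho .
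\end{aligned}
\end{equation}
Thus the angle between $q_i$ and $e_i$ is at most $\theta_i$. Angles are measured in $[\cdot,\cdot]$ for $i=1$ and in $(\cdot,\cdot)_\rho$ for $i=2$.

\emph{Step 3: sharing the phase between the subdomains.}
Let $\varepsilon>0$ be so small that $b_i=\pi/2-\theta_i-\varepsilon\geq0$. Let $\phi_2$ be $\psi$ truncated to $[-b_2,b_2]$, and let $-\phi_1$ be $\psi-\phi_2$ truncated to $[-b_1,b_1]$. Both functions are odd. The operators $U_i=e^{\ii\phi_i}$ are isometries in both inner products, and by Parseval's identity the angle between $U_iv$ and $v$ is at most $b_i$. By the triangle inequality for angles, the angle between $q_i$ and $U_ie_i$ is at most $\pi/2-\varepsilon$. Together with~\eqref{eq:angles} this yields
\begin{equation}\label{eq:positive}
[q_1,U_1e_1]\geq\frac{\sin\varepsilon}{L_1}\nm{q_1}^2,\qquad(q_2,U_2e_2)_\rho\geq m_2\sin\varepsilon\,\|e_2\|_\rho^2 .
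\end{equation}
Put $Z=U_2-MU_1G=e^{\ii\phi_2}-e^{\ii(\phi_1+\psi)}$. We claim that $\varepsilon$ and $s_0$ can be chosen so that
\begin{equation}\label{eq:sigma}
\sigma\sqrt\kappa\leq\sin\varepsilon,\qquad\text{where }\sigma=\sup_\omega|G|^{1/2}|Z|.
\end{equation}
Let $\tau=(1-\rho)/|1-\rho e^{\ii\omega}|$. Then $\tau\leq\cos\chi\leq\pi/2-|\chi|$. Since $b_1+b_2=\delta_*\pi/2-2\varepsilon$,
\[
|Z|\leq(|\psi|-b_1-b_2)_+\leq|\omega|+\bigl(2\varepsilon-(\delta_*-\delta)\pi/2-\delta\tau\bigr)_+ .
\]
We have $|G|=\rho^{-1}((1+\rho)\tau)^\delta\leq8\tau^\delta$. Moreover $|1-\rho e^{\ii\omega}|\geq|\omega|/\pi$ and $\delta\leq2$, so $|G|\omega^2\leq2\pi^2s$. Consequently
\[
\sigma\leq5\sqrt s+6\varepsilon(2\varepsilon/\delta)^{\delta/2},
\]
and the last term can be omitted if $2\varepsilon\leq(\delta_*-\delta)\pi/2$. In general we obtain~\eqref{eq:sigma} by taking first $\varepsilon$ and then $s_0$ small. If $\delta<\delta_*$, we can take $\varepsilon$ independent of $\kappa$ and $s_0=\min(1/2,\sin^2\varepsilon/(25\kappa))$.

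\emph{Step 4: an a priori estimate.}
Define
\[
v_1=MU_1e_1+R_1(tZy-MU_1g),\qquad v_2=tU_2e_2 .
\]
By~\eqref{eq:loop}, $T_1v_1=tMU_1Gy+tZy=tU_2y=T_2v_2$. Hence~\eqref{eq:orth} holds for every $n$, and $(q_1,v_1)_\rho+(q_2,v_2)_\rho=0$. Since $y=T_2e_2$, we have
\[
|(q_1,R_1Zy)_\rho|\leq\nm{q_1}\,\|M^{-1/2}ZR_1T_2e_2\|_\rho\leq\sigma\|R_1T_2\|\,\nm{q_1}\|e_2\|_\rho .
\]
With $Y=\nm{q_1}^2/L_1+tm_2\|e_2\|_\rho^2$ it follows from~\eqref{eq:positive} and $t\leq\sqrt t$ that
\[
Y\sin\varepsilon\leq t\sigma\|R_1T_2\|\,\nm{q_1}\|e_2\|_\rho+\nm{q_1}\nm{R_1g}\leq\tfrac12\sigma\sqrt\kappa\,Y+\nm{q_1}\nm{R_1g}.
\]
By~\eqref{eq:angles} and~\eqref{eq:sigma} we get $m_1\nm{e_1}\leq\nm{q_1}\leq2L_1\nm{R_1g}/\sin\varepsilon$. The function $M$ is bounded above and below, so
\begin{equation}\label{eq:apriori}
\|x\|_\rho\leq C_*\|g\|_\rho
\end{equation}
whenever $x,g\in\ell_\rho(\Lambda)$ satisfy~\eqref{eq:loop}. The constant $C_*$ is independent of $t$.

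\emph{Step 5: continuation in $t$.}
From now on all sequences vanish for $n<0$. For any $g$, equation~\eqref{eq:loop} is a recursion with a unique solution, and $x^n$ depends only on $g^0,\dots,g^n$. Call $t$ stable if $g\in\ell_\rho$ implies $x\in\ell_\rho$. Clearly $t=0$ is stable.

Let $t_0$ be stable and let $P_k$ set all terms with $n>k$ to zero. Applying~\eqref{eq:apriori} with the input $P_kg$ shows that $\|P_kx\|_\rho\leq C_*\|P_kg\|_\rho$ for $t=t_0$ and arbitrary $g$. A solution for another value $t$ satisfies $x=t_0Gy+(g+(t-t_0)Gy)$, and thus
\[
\|P_kx\|_\rho\leq C_*\|g\|_\rho+C_*|t-t_0|\sup|G|\operatorname{Lip}(\Psi)\,\|P_kx\|_\rho .
\]
So every $t\in[0,1]$ within a fixed distance of $t_0$ is stable. After finitely many steps we find that $t=1$ is stable, and~\eqref{eq:apriori} applies to the errors of~\eqref{eq:fractional}. The bound for $u_i^{n+1}$ follows from the Lipschitz continuity of the sweep.
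\end{proof}

\section{Weak formulations of quasilinear elliptic equations}\label{sec:weak}
\begin{assumption}\label{ass:dom}
The domains $\Omega,\Omega_1,\Omega_2$ are bounded and Lipschitz. The sets $\Sigma_i=\partial\Omega_i\setminus\Gamma$ are nonempty, and $\Sigma_i\cap B(y,t)$ has surface measure at least $ct^{d-1}$ for $y\in\Sigma_i$ and $0<t<1$.
\end{assumption}
The last condition holds, for instance, if $\Sigma_i$ is the closure of a Lipschitz subdomain of $\partial\Omega$. For $1<p<\infty$ let $V_i=\{v\in W^{1,p}(\Omega_i):v|_{\Sigma_i}=0\}$, with norm $\|\nabla v\|_{L^p}$, and let $T_i$ be the trace on $\Gamma$. We assume that $\langle f,v\rangle=\sum_i\langle f_i,v|_{\Omega_i}\rangle$ with $f_i\in V_i^*$. The functions $\alpha$ and $\beta$ are measurable in $x$ and vanish when their other arguments do. We define
\[
\langle A_iv,w\rangle=\int_{\Omega_i}\alpha(x,v,\nabla v)\cdot\nabla w+\beta(x,v,\nabla v)w\dd x ,
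\]
and we consider two classes of equations.

\begin{assumption}[uniformly elliptic equations]\label{ass:uniform}
We have $p=2$, and the operators $A_i$ satisfy~\eqref{eq:mL}.
\end{assumption}
This covers the Lipschitz continuous equations of~\cite{EHnn}, which may contain convection terms. If $\alpha=\alpha(x,\nabla u)$ and $\beta=0$, then $m_i$ and $L_i$ can be taken as the pointwise monotonicity and Lipschitz constants of $\alpha$ on $\Omega_i$. In that case~\eqref{eq:sharp} does not involve the geometry.

\begin{assumption}[$p$-structure]\label{ass:p}
We have $\alpha=\alpha(x,z)$ and $\beta=\beta(x,y)$. There are $r\in[2,\infty)$, $\alpha_0,\beta_0\geq0$ and $0<m\leq L$ such that, for almost every $x$ and all $z\neq z'$, $y\neq y'$,
\begin{gather*}
(\alpha(x,z)-\alpha(x,z'))\cdot(z-z')\geq m(\alpha_0+|z|+|z'|)^{p-2}|z-z'|^2,\\
|\alpha(x,z)-\alpha(x,z')|\leq L(\alpha_0+|z|+|z'|)^{p-2}|z-z'|,\\
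m\beta_0(|y|+|y'|)^{r-2}\leq\frac{\beta(x,y)-\beta(x,y')}{y-y'}\leq L\beta_0(|y|+|y'|)^{r-2}.
\end{gather*}
If $\beta_0>0$, we also require that $W^{1,p}(\Omega)\subset L^r(\Omega)$.
\end{assumption}

\begin{example}
The equations $-\Delta u+10u^3=f$ and $-\nabla\cdot(|\nabla u|\nabla u)+u=f$ of~\cite{E} satisfy Assumption~\ref{ass:p} with $(p,r)=(2,4)$ and $(3,2)$. So does the $p$-Laplace equation for every $1<p<\infty$. A nonvariational example is $\alpha=|z|^{p-2}Q(x)z$, where $Q(x)$ is a rotation by a uniformly small angle.
\end{example}

For $q>1$ and $a\geq0$ let $\varphi_{q,a}(t)=\int_0^t(a+\tau)^{q-2}\tau\dd\tau$. This function is convex, and
\begin{equation}\label{eq:phi}
\varphi_{q,a}(t)\simeq t\varphi_{q,a}'(t)\simeq\begin{cases}\max(a^{q-2}t^2,t^q),&q\geq2,\\ \min(a^{q-2}t^2,t^q),&q\leq2.\end{cases}
\end{equation}
Under Assumption~\ref{ass:p} we put $\gamma=\min(1,p-1)$ and
\begin{align*}
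\cN_i(v;e)&=\int_{\Omega_i}\varphi_{p,\alpha_0+|\nabla v|}(|\nabla e|)+\beta_0\varphi_{r,|v|}(|e|)\dd x,\\
d_i(v,w)&=\langle A_iv-A_iw,v-w\rangle .
\end{align*}
For a sequence $(e^n)_{n\in\Z}$ and an integer $N\geq1$ we define the truncated Hilbert transform
\[
(H_Ne)^n=\sum_{k=1}^N\frac{e^{n+k}-e^{n-k}}k .
\]
Apart from (e), the following properties are standard; compare~\cite{DE}.

\begin{lemma}\label{lem:N}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:p} hold. The constants in (a)--(e) depend only on $d,p,r,m,L$, and $C_\lambda$ also on $\lambda$.
\begin{enumerate}
\item[(a)] $\cN_i(v;\cdot)$ is convex and even, and $\cN_i(v;e+e')\leq C(\cN_i(v;e)+\cN_i(v;e'))$. For $0\leq\lambda\leq1$ we have $\cN_i(v;\lambda e)\leq\lambda^{1+\gamma}\cN_i(v;e)$.
\item[(b)] $d_i(v,w)\simeq\cN_i(v;w-v)$.
\item[(c)] $\cN_i(w;e)\leq C(\cN_i(v;e)+d_i(v,w))$ and $d_i(v,v')\leq C(d_i(v,w)+d_i(w,v'))$.
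\item[(d)] $|\langle A_iw-A_iv,e\rangle|\leq\lambda d_i(v,w)+C_\lambda\cN_i(v;e)$ for $\lambda>0$, with $C_\lambda\leq C\lambda^{-\gamma}$ if $\lambda\geq1$.
\item[(e)] $\sum_n\cN_i(v;(H_Ne)^n)\leq C\sum_n\cN_i(v;e^n)$ for every finitely supported sequence in $V_i$.
\item[(f)] $\|e\|_{V_i}\leq C(\cN_i(v;e)^{1/p}+\cN_i(v;e)^{1/2})$, where $C$ also depends on $\alpha_0$, $|\Omega|$ and $\|v\|_{V_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi_a=\varphi_{q,a}$. The quotient $(a+\lambda t)/(a+t)$ lies between $1$ and $\lambda$, so $\varphi_a(\lambda t)\leq\max(\lambda^2,\lambda^q)\varphi_a(t)$ for all $\lambda\geq0$. This gives (a). Part (b) follows from~\eqref{eq:phi} and $|z|+|z'|\simeq|z|+|z-z'|$.

For (c) let $\tau=t+|a-a'|$. Then $a+\tau\simeq a'+\tau$, and
\[
\varphi_{a'}(t)\leq\varphi_{a'}(\tau)\simeq\varphi_a(\tau)\leq C(\varphi_a(t)+\varphi_a(|a-a'|)).
\]
With (b) this proves the first inequality. The second follows from the first together with (a) and (b).

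Since $\varphi_a'$ increases, $\varphi_a'(t)\tau\leq t\varphi_a'(t)+\tau\varphi_a'(\tau)\leq C(\varphi_a(t)+\varphi_a(\tau))$. Hence
\[
|\langle A_iw-A_iv,e\rangle|\leq C_1(d_i(v,w)+\cN_i(v;e))\qquad\text{for all }e\in V_i .
\]
Replacing $e$ by $C_1e/\lambda$ gives (d).

By M.~Riesz's theorem~\cite{Riesz}, convolution with $1/k$ is bounded on $\ell^q(\Z)$ for $1<q<\infty$. The kernel $(1-|k|/N)_+/k$ is an average of modulations of $1/k$ against the Fej\'er kernel, and it differs from the truncation of $1/k$ to $|k|\leq N$ by $2$ in $\ell^1$. So $H_N$ is bounded on $\ell^q$ uniformly in $N$. We claim that
\[
\sum_n\varphi_a(|(H_Nz)^n|)\leq C\sum_n\varphi_a(|z^n|)\qquad\text{uniformly in }a\text{ and }N .
\]
For $q\geq2$ this follows from~\eqref{eq:phi} and the bounds in $\ell^2$ and $\ell^q$. For $q<2$, split $z$ into the terms with $|z^n|\leq a$ and the rest, and use the $\ell^2$ bound for the first part and the $\ell^q$ bound for the second. Applying the claim at each $x\in\Omega_i$ and integrating gives (e).

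For $p\geq2$, part (f) is immediate from~\eqref{eq:phi}. For $p<2$ it follows from H\"older's inequality in the form $\|\nabla e\|_{L^p}^2\leq C\cN_i(v;e)\,\|\alpha_0+|\nabla v|+|\nabla e|\|_{L^p}^{2-p}$.
\end{proof}

\section{Transmission problem and extension across the interface}\label{sec:trans}
We first check that the two subdomains have the same trace space. This was stated as a conjecture for general $p$ in~\cite[Section~4]{EHrr}; under Assumption~\ref{ass:dom} the proof is short.

\begin{lemma}\label{lem:trace}
Suppose that Assumption~\ref{ass:dom} holds. Then $T_1V_1=T_2V_2=:\Lambda$, and $T_i:V_i\to\Lambda$ has a bounded linear right inverse $R_i$.
\end{lemma}
\begin{proof}
By the trace theorem, $T_iV_i$ consists of the functions $\mu$ whose extension by zero belongs to $W^{1-1/p,p}(\partial\Omega_i)$, and $T_i$ has a bounded linear right inverse on this space. The $p$th power of the norm of that extension is
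\[
\|\mu\|^p_{W^{1-1/p,p}(\Gamma)}+2\int_\Gamma|\mu|^pk_i\dd S,\qquad k_i(x)=\int_{\Sigma_i}|x-y|^{2-d-p}\dd S_y .
\]
Summation over dyadic annuli and the density condition give $k_i\simeq\dist(\cdot,\Sigma_i)^{1-p}$. If $x\in\Gamma$ and $y\in\Sigma_1$ are close, they are joined by a path in $\partial\Omega_1$ of length at most $C|x-y|$. The path first reaches $\partial\Omega$ at a point of $\overline\Gamma\cap\partial\Omega\subset\Sigma_2$. By symmetry, $\dist(\cdot,\Sigma_1)\simeq\dist(\cdot,\Sigma_2)$ on $\Gamma$, and so $k_1\simeq k_2$.
\end{proof}

By Green's formula, $W_0^{1,p}(\Omega)$ can be identified with the space $V$ of pairs with equal traces. The weak form of~\eqref{eq:strong} is therefore the transmission problem~\eqref{eq:problem}, and the weak form of a sweep is~\eqref{eq:sweep}. Under Assumption~\ref{ass:p} the operators $A_i$ are continuous and strictly monotone, and $d_i(v,v+e)\geq c\|e\|_{V_i}^p-C(v)$. Hence these problems are again uniquely solvable by the Browder--Minty theorem, and~\eqref{eq:orth} holds. Let $F_i\mu$ denote the solution of the Dirichlet problem on $\Omega_i$ with trace $\mu$. The Steklov--Poincar\'e operators are $S_i=R_i^*(A_iF_i-f_i)$, and $\Psi=S_2^{-1}(-S_1)$.

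Under Assumption~\ref{ass:p} the convergence is governed by the following \emph{extension inequality} with constants $K\geq1$ and $D\geq0$: for every $e\in V_2$ there is $w\in V_1$ such that
\begin{equation}\label{eq:ext}
T_1w=T_2e,\qquad\cN_1(u_1;w)\leq K\cN_2(u_2;e)+D .
\end{equation}
It involves the solution $u$ but not the iterates.

To give conditions for $D=0$, let $U$ be an open neighbourhood of $\overline\Gamma$ and put $U_i=U\cap\Omega_i$. A \emph{reflection} is a bi-Lipschitz map $\Phi:\overline U_1\to\overline U_2$ with $\Phi(U_1)=U_2$ that fixes the points of $\Gamma$ and maps $\Sigma_1\cap U$ into $\Sigma_2$. Reflections exist on arbitrarily thin neighbourhoods for polygonal decompositions, and for smooth interfaces that meet a smooth boundary transversally. Let $\varpi=(\alpha_0+|\nabla u|)^{p-2}$.

\begin{theorem}\label{thm:extension}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:p} hold.
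\begin{enumerate}
\item[(i)] The inequality~\eqref{eq:ext} holds for some finite $K$ and $D$.
\item[(ii)] Suppose that there is a reflection $\Phi$ with $\varpi\leq C\min(1,\varpi\circ\Phi)$ on $U_1$, and that $\beta_0u$ is bounded on $U_1$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(A)] $\beta_0>0$ and $r=2\leq p$;
\item[(B)] $\varpi\geq c$ on a Lipschitz domain $U'$ with $U_2\subset U'\subset\Omega_2$, and $\partial U'\cap\Sigma_2$ has positive surface measure.
\end{enumerate}
Then~\eqref{eq:ext} holds with $D=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\tilde e$ be Stein's extension of $e$ to $\R^d$, which is bounded both in $W^{1,p}$ and in $L^r$~\cite[Chapter~VI]{Stein}. On $\Omega_1$ put $w=\max(-|\tilde e|,\min(R_1T_2e,|\tilde e|))$. Then $w\in V_1$, $T_1w=T_2e$, and
\[
\|\nabla w\|_{L^p}^p+\beta_0\|w\|_{L^r}^r\leq C(\|\nabla e\|_{L^p}^p+\beta_0\|e\|_{L^r}^r).
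\]
The claim follows because $a^q+\varphi_{q,a}(t)\simeq a^q+t^q$.

(ii) Take $\zeta\in C_0^\infty(U)$ with $\zeta=1$ on $\Gamma$, and put $w=\zeta\,(e\circ\Phi)$. Then $w\in V_1$ and $T_1w=T_2e$. Write $\varphi=\varphi_{p,1}$. By~\eqref{eq:phi} and $\varpi\leq C\varpi\circ\Phi$, the term $\zeta\nabla(e\circ\Phi)$ of $\nabla w$ contributes at most $C\cN_2(u_2;e)$ to $\cN_1(u_1;w)$. Since $\varpi\leq C$, the term $(e\circ\Phi)\nabla\zeta$ contributes at most $C\int_{U_2}\varphi(|e|)\dd x$. If $\beta_0>0$, then $\varphi_{r,|u|}(t)\leq C(t^2+t^r)\leq C(\varphi(t)+t^r)$ on $U_1$, and $\|e\|_{L^r}^r\leq C\cN_2(u_2;e)$. It remains to show that
\[
\int_{U_2}\varphi(|e|)\dd x\leq C\cN_2(u_2;e).
\]
In case (A) we have $\varphi(t)\leq C(t^2+t^p)$. The reaction term controls $\|e\|_{L^2}^2$, and Poincar\'e's inequality controls $\|e\|_{L^p}^p$.

In case (B) we use the bound $|e(x)-e_{U'}|\leq C\int_{U'}|x-y|^{1-d}|\nabla e(y)|\dd y$, where $e_{U'}$ is the mean of $e$ over $U'$. As $e$ vanishes on $\Sigma_2$, we also have $|e_{U'}|\leq C\|\nabla e\|_{L^1(U')}$. Jensen's inequality now gives $\int_{U'}\varphi(|e|)\dd x\leq C\int_{U'}\varphi(|\nabla e|)\dd x$. The last integral is at most $C\cN_2(u_2;e)$ because $\varpi\geq c$ on $U'$.
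\end{proof}

\begin{example}\label{ex:torsion}
Consider $-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=1$ in a smooth convex domain, with any $1<p<\infty$ and $d\geq2$. Then $u\in C^1(\overline\Omega)$~\cite{Lie}, the gradient does not vanish on $\partial\Omega$~\cite{Vaz}, and $u^{(p-1)/p}$ is concave~\cite{Sak}. So the only critical points are the maximum points. By (B), we have $D=0$ for every smooth connected interface that meets $\partial\Omega$ transversally and avoids these points.
\end{example}

\begin{example}
For the equation $-\nabla\cdot(|\nabla u|\nabla u)+u=f$ on a polygonal decomposition, (A) gives $D=0$ if $u$ is $C^1$ near $\overline\Gamma$ and $|\nabla u(x)|\simeq|x-x_0|^k$, for some $k>0$, near each critical point $x_0\in\overline\Gamma$. We have not checked this condition for the particular experiment in~\cite{E}.
\end{example}

\begin{example}\label{ex:fail}
Some condition is needed for $D=0$. Consider the $p$-Laplace equation with $p>2$, and let $f_i=A_iu_i$ for $u_1=\dist(\cdot,\partial\Omega_1)$ and $u_2=0$. Fix $e\in V_2$ with $T_2e\neq0$. Then $\cN_2(u_2;te)=O(t^p)$, while every $w$ with trace $tT_2e$ has $\cN_1(u_1;w)\geq c\|\nabla w\|_{L^2}^2\geq ct^2$. So~\eqref{eq:ext} fails with $D=0$ for every $K$.
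\end{example}

\section{Convergence of the Dirichlet--Neumann method}\label{sec:conv}
For uniformly elliptic equations, Theorem~\ref{thm:abstract} and Lemma~\ref{lem:trace} give the following result at once.

\begin{corollary}\label{cor:uniform}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:uniform} hold. For every $0<\delta\leq\delta_*$, every small enough $s$ and every initial guess, the Dirichlet--Neumann method with the relaxation~\eqref{eq:fractional} converges linearly in $V_1\times V_2$. If~\eqref{eq:sharp} holds, this includes the classical method, which converges with the factor $\sqrt{1-s}$.
\end{corollary}

From now on Assumptions~\ref{ass:dom} and~\ref{ass:p} are in force, and $K,D$ are constants for which~\eqref{eq:ext} holds. We write
\[
v^n=F_1\eta^n=u_1^{n+1},\qquad e^n=v^n-u_1,\qquad q^n=A_1v^n-A_1u_1,
\]
and we measure the errors by
\[
E^n=d_1(v^n,u_1)=\langle q^n,e^n\rangle,\qquad E_2^n=d_2(u_2^{n+1},u_2).
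\]
Let $w^n\in V_1$ be given by~\eqref{eq:ext} for $e=u_2^{n+1}-u_2$. By~\eqref{eq:orth}, the value $\langle q^n,w\rangle$ depends only on $T_1w$, and
\begin{equation}\label{eq:w}
T_1w^n=\Psi\eta^n-\eta,\qquad\langle q^n,w^n\rangle=-E_2^n,\qquad\cN_1(u_1;w^n)\leq CKE_2^n+D .
\end{equation}
Lemma~\ref{lem:N}(d) then gives $E_2^n\leq\lambda E^n+C\lambda^{-\gamma}(KE_2^n+D)$ for $\lambda\geq1$. Hence, for all large $\lambda$,
\begin{equation}\label{eq:second}
E_2^n\leq2\lambda E^n+C\lambda^{-\gamma}D .
\end{equation}
By~\eqref{eq:second} and Lemma~\ref{lem:N}(b),(f), the limit $E^n\to0$ implies convergence in $V_1\times V_2$. If $D=0$ and $E^n$ decays geometrically, this convergence is linear. It is therefore enough to estimate $E^n$. In the next two theorems $s_0$, $\epsilon_0$ and $C$ depend only on $d,p,r,m,L,K$, unless stated otherwise.

\begin{theorem}\label{thm:classical}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:p} hold and that $\alpha(x,\cdot)$ is a gradient for almost every $x\in\Omega_1$. Consider the classical relaxation~\eqref{eq:classical} with parameters $s=s_n\in(0,1]$ and any $\eta^0\in\Lambda$.
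\begin{enumerate}
\item[(i)] If $s_n\to0$ and $\sum s_n=\infty$, then $(u_1^n,u_2^n)\to(u_1,u_2)$ in $V_1\times V_2$. For $s_n=\min(1,4/(n+1))$ we have $E^n=O(n^{-\gamma})$, with a constant depending on the data.
\item[(ii)] There is $s_0>0$ such that, for constant $s\leq s_0$,
\[
E^n\leq C\bigl((1-s/2)^nE^0+s^\gamma D\bigr).
\]
In particular, the convergence is linear if $D=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $A_1$ is the derivative of a convex functional $J$. By Lemma~\ref{lem:N}(a),(b),
\begin{equation}\label{eq:taylor}
J(v+h)-J(v)-\langle A_1v,h\rangle=\int_0^1d_1(v+th,v)\frac{\mathrm dt}t\simeq\cN_1(v;h).
\end{equation}
Put $B(v)=J(v)-J(u_1)-\langle A_1u_1,v-u_1\rangle$ and $B^n=B(v^n)$. Then $cE^n\leq B^n\leq E^n$, by~\eqref{eq:taylor} and convexity. The derivative of $B$ at $v^n$ is $q^n$, which vanishes on $\ker T_1$. So $v^n$ minimizes $B$ among all functions with trace $\eta^n$.

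The function $v^n+s_n(w^n-e^n)$ has trace $\eta^{n+1}$. Using~\eqref{eq:taylor}, \eqref{eq:w} and Lemma~\ref{lem:N}(a),(c), we get
\begin{align*}
B^{n+1}&\leq B^n+s_n\langle q^n,w^n-e^n\rangle+Cs_n^{1+\gamma}\cN_1(v^n;w^n-e^n)\\
&\leq B^n-s_n(E^n+E_2^n)+Cs_n^{1+\gamma}(E^n+KE_2^n+D).
\end{align*}
Choose $s_0$ with $CKs_0^\gamma\leq1/2$. Whenever $s_n\leq s_0$, we obtain
\[
B^{n+1}\leq(1-s_n/2)B^n+Cs_n^{1+\gamma}D .
\]
Both statements follow from this recursion. For (i) we use Theorem~\ref{thm:extension}(i), and we start the recursion at an index after which $s_n\leq s_0$.
\end{proof}

Without a potential, the classical relaxation can fail even for $p=2$; see Section~\ref{sec:counter}. We then replace $\eta^n$ in~\eqref{eq:classical} by a mean of the last $N$ iterates. With $h_N=\sum_{k=1}^N1/k$ and $\eta^n=\eta^0$ for $n<0$, the harmonic relaxation is
\begin{equation}\label{eq:harmonic}
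\eta^{n+1}=s\Psi\eta^n+\frac{1-s}{h_N}\sum_{k=1}^N\frac{\eta^{n+1-k}}k .
\end{equation}
The case $N=1$ is the classical relaxation.

\begin{theorem}\label{thm:harmonic}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:p} hold. There are $s_0,\epsilon_0>0$ such that, if $0<s\leq s_0$ and $sh_N\geq1/\epsilon_0$, the iteration~\eqref{eq:harmonic} has the following properties for every $\eta^0\in\Lambda$.
\begin{enumerate}
\item[(i)] For $j=1,2,\dots$,
\[
\frac1N\sum_{(j-1)N<n\leq jN}E^n\leq2^{-j}E^0+Cs^\gamma D .
\]
In particular, $E^n\leq N2^{-n/N}E^0$ if $D=0$.
\item[(ii)] The mean $\bar\eta=\frac1N\sum_{n=1}^N\eta^n$ satisfies $d_1(F_1\bar\eta,u_1)\leq\frac12E^0+Cs^\gamma D$. Hence, if the iteration is repeatedly restarted from $\bar\eta$ with admissible $s,N$ and $s\to0$, then the sweeps at the restarting points converge to $(u_1,u_2)$ in $V_1\times V_2$.
\end{enumerate}
\end{theorem}
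\begin{proof}
Assume $s\leq1/2$ and put $\epsilon=(1-s)/(sh_N)\leq\epsilon_0$. For $n\geq1$ we can write~\eqref{eq:harmonic} as
\[
\Psi\eta^{n-1}=\eta^n+\epsilon\sum_{k=1}^N\frac{\eta^n-\eta^{n-k}}k .
\]
Thus $w^{n-1}$ has the same trace as $e^n+\epsilon\sum_k(e^n-e^{n-k})/k$. Applying $q^n$ to both functions and using~\eqref{eq:w} gives
\begin{equation}\label{eq:identity}
E^n+\epsilon I^n=-E_2^{n-1}+\langle q^n-q^{n-1},w^{n-1}\rangle,\qquad I^n=\sum_{k=1}^N\frac{\langle q^n,e^n-e^{n-k}\rangle}k .
\end{equation}
We sum this identity over a window $\ell<n\leq\ell'$ with $\ell\geq0$.

\emph{Step 1: a lower bound for the sum of $I^n$.}
Let $\bar e^n=e^n$ and $\bar q^n=q^n$ in the window, and let both be zero outside it. Let $\tilde e^n=e^n$ for $\ell-N<n\leq\ell$, and zero otherwise. Put
\[
Q_k=\sum_{n\in\Z}d_1(u_1+\bar e^n,u_1+\bar e^{n-k})=\sum_{n\in\Z}\langle\bar q^n,2\bar e^n-\bar e^{n-k}-\bar e^{n+k}\rangle .
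\]
For $n$ in the window and $1\leq k\leq N$ we have $e^{n-k}=\bar e^{n-k}+\tilde e^{n-k}$ and $\tilde e^{n+k}=0$. Hence
\begin{equation}\label{eq:split}
\sum_{\ell<n\leq\ell'}I^n=\frac12\sum_{k=1}^N\frac{Q_k}k+\sum_{\ell<n\leq\ell'}\bigl\langle q^n,\bigl(H_N(\tfrac12\bar e+\tilde e)\bigr)^n\bigr\rangle .
\end{equation}
By Lemma~\ref{lem:N}(d) with $\lambda=1$ and Lemma~\ref{lem:N}(e), the last sum is at most $C\sum_{\ell-N<n\leq\ell'}E^n$ in absolute value. The constant does not depend on $N$.

The first sum in~\eqref{eq:split}, on the other hand, grows with $N$. Lemma~\ref{lem:N}(c) gives $Q_1\leq C(Q_k+Q_{k-1})$, and $Q_0=0$. Dividing by $k$ and summing yields $h_NQ_1\leq2C\sum_{k=1}^NQ_k/k$. Lemma~\ref{lem:N}(c) also gives $\sum_{\ell<n\leq\ell'}d_1(v^n,v^{n-1})\leq C(Q_1+E^\ell)$. Since $\epsilon h_N\geq1/(2s)$, there is $c_1>0$, independent of $s$ and $N$, such that
\begin{equation}\label{eq:lower}
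\epsilon\sum_{\ell<n\leq\ell'}I^n\geq\frac{c_1}s\sum_{\ell<n\leq\ell'}d_1(v^n,v^{n-1})-\frac CsE^\ell-C\epsilon\sum_{\ell-N<n\leq\ell'}E^n .
\end{equation}

\emph{Step 2: the right-hand side of~\eqref{eq:identity}.}
Let $s\leq c_1$. We use Lemma~\ref{lem:N}(d) with $\lambda=c_1/s$, followed by Lemma~\ref{lem:N}(c) and~\eqref{eq:w}:
\begin{align*}
\langle q^n-q^{n-1},w^{n-1}\rangle&\leq\frac{c_1}sd_1(v^n,v^{n-1})+Cs^\gamma\cN_1(v^n;w^{n-1})\\
&\leq\frac{c_1}sd_1(v^n,v^{n-1})+Cs^\gamma(E^n+KE_2^{n-1}+D).
\end{align*}
Insert this and~\eqref{eq:lower} into the sum of~\eqref{eq:identity}. The terms with $d_1(v^n,v^{n-1})$ cancel. If $s_0$ and $\epsilon_0$ are small, the terms with $E_2^{n-1}$ and those with $E^n$ for $n>\ell$ can be absorbed. We obtain
\begin{equation}\label{eq:window}
\sum_{\ell<n\leq\ell'}E^n\leq C_0\Bigl(\epsilon_0\sum_{\ell-N<n\leq\ell}E^n+\frac{E^\ell}s+(\ell'-\ell)s^\gamma D\Bigr),
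\end{equation}
where $C_0$ does not change if $\epsilon_0$ is decreased.

\emph{Step 3: conclusion.}
Let $X_j$ be the left-hand side in (i), so that $X_{-1}=X_0=E^0$. For $j\geq0$ choose $\ell$ with $(j-1)N<\ell\leq jN$ and $E^\ell\leq X_j$, taking $\ell=0$ if $j=0$. Let $\ell'=(j+1)N$. Since $1/(sN)\leq1/(sh_N)\leq\epsilon_0$, the estimate~\eqref{eq:window} gives
\[
X_{j+1}\leq2C_0\epsilon_0(X_j+X_{j-1})+2C_0s^\gamma D .
\]
If $2C_0\epsilon_0\leq1/6$, induction yields $X_j\leq2^{-j}E^0+3C_0s^\gamma D$. This is (i).

The function $\hat e=\frac1N\sum_{n=1}^Ne^n$ has trace $\bar\eta-\eta$. Hence
\[
d_1(F_1\bar\eta,u_1)=\langle A_1F_1\bar\eta-A_1u_1,\hat e\rangle\leq\tfrac12d_1(F_1\bar\eta,u_1)+C\cN_1(u_1;\hat e).
\]
By convexity, $\cN_1(u_1;\hat e)\leq CX_1\leq C(\epsilon_0E^0+s^\gamma D)$. Decreasing $\epsilon_0$ proves the estimate in (ii). The convergence follows because $D$ is finite by Theorem~\ref{thm:extension}(i).
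\end{proof}

The condition $D=0$ cannot be removed from the statements on linear convergence.

\begin{theorem}\label{thm:iff}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:p} hold. The following are equivalent.
\begin{enumerate}
\item[(a)] The inequality~\eqref{eq:ext} holds with $D=0$ for some $K$.
\item[(b)] There are $s,\rho\in(0,1)$, $N\geq1$ and $C$ such that~\eqref{eq:harmonic} satisfies $E^n\leq C\rho^nE^0$ for all $n\geq0$ and all $\eta^0\in\Lambda$.
\end{enumerate}
If $\alpha(x,\cdot)$ is a gradient for almost every $x\in\Omega_1$, the equivalence also holds with $N=1$ in (b), that is, for the classical method.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:classical} and~\ref{thm:harmonic} show that (a) implies (b). Assume (b), let $e\in V_2$, and take $\eta^0=\eta+T_2e$. Since $\eta^1=s\Psi\eta^0+(1-s)\eta^0$, the function $w=(e^1-(1-s)e^0)/s$ has trace $\Psi\eta^0-\eta$. Moreover $\cN_1(u_1;w)\leq C(E^1+E^0)\leq CE^0$. By~\eqref{eq:orth} and Lemma~\ref{lem:N}(d), we get $E_2^0=-\langle q^0,w\rangle\leq C_1E^0$. Testing~\eqref{eq:orth} with $(e^0,e)$ now gives
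\[
E^0=-\langle A_2u_2^1-A_2u_2,e\rangle\leq\frac{E_2^0}{2C_1}+C\cN_2(u_2;e)\leq\frac{E^0}2+C\cN_2(u_2;e).
\]
Thus $\cN_1(u_1;e^0)\leq C\cN_2(u_2;e)$, and $T_1e^0=T_2e$. This is (a).
\end{proof}

Finally we consider finite elements. Let the domains be polyhedral, and let $V_i^h\subset V_i$ be the piecewise linear functions on a shape regular family of meshes of $\Omega$ that resolve $\Gamma$. Let $u^h$ be the Galerkin solution. The discrete method is defined by~\eqref{eq:sweep} with $V_i^h$ in place of $V_i$, and its errors are measured against $u^h$.

\begin{corollary}\label{cor:fem}
Suppose that Assumption~\ref{ass:dom} holds.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:uniform}, Theorem~\ref{thm:abstract} holds for the discrete method with $s_0$ and $C$ independent of $h$.
\item[(ii)] Suppose that the hypotheses of Theorem~\ref{thm:extension}(ii) hold, that $\varpi\geq c$ on $U_1$, and that $\beta_0=0$ or $r=2\leq p$. Then, for small $h$, Theorems~\ref{thm:classical}(ii) and~\ref{thm:harmonic}(i) hold for the discrete method with constants independent of $h$ and with $D=C\sum_id_i(u_i^h,u_i)$. The error thus decreases at a mesh independent linear rate until it reaches the discretization error.
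\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Pi_h$ be the Scott--Zhang operator~\cite{SZ} on $\Omega_1$. It preserves piecewise linear boundary values. On each element, $|\nabla\Pi_hw|$ is bounded by a constant times the mean of $|\nabla w|$ over the adjacent elements. So $\Pi_hR_1$, and its analogue on $\Omega_2$, are uniformly bounded right inverses of the discrete trace operators. This proves (i).

For (ii), the proofs of the two theorems use only Lemma~\ref{lem:N}, \eqref{eq:orth} and~\eqref{eq:ext}. It is therefore enough to verify the discrete version of~\eqref{eq:ext}. Given $e\in V_2^h$, let $w=\zeta\,(e\circ\Phi)$ as in the proof of Theorem~\ref{thm:extension}. For small $h$, both $w$ and $\Pi_hw$ vanish outside $U_1$. For such functions $\cN_1(u_1;w)\simeq\int_{\Omega_1}\varphi_{p,1}(|\nabla w|)\dd x$, where Poincar\'e's inequality is used if $\beta_0>0$. By Jensen's inequality,
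\[
\cN_1(u_1;\Pi_hw)\leq C\cN_1(u_1;w)\leq C\cN_2(u_2;e).
\]
Applying Lemma~\ref{lem:N}(c) on both sides gives $\cN_1(u_1^h;\Pi_hw)\leq C\cN_2(u_2^h;e)+C\sum_id_i(u_i^h,u_i)$.
\end{proof}

\section{Counterexamples}\label{sec:counter}
Linear equations suffice to show that Theorem~\ref{thm:abstract} is sharp. Let
\[
\Omega_1=\{1/2<|x|<1\},\qquad\Omega_2=\{1<|x|<2\}
\]
in $\R^2$, so that $\Gamma$ is the unit circle. Fix $\theta_1,\theta_2\in[0,\pi/2)$. On $\Omega_i$ let $\alpha(x,z)$ be $L_i$ times the clockwise rotation of $z$ by $\theta_i$, and let $\beta=0$ and $f=0$. Then $\eta=0$, and~\eqref{eq:mL} holds with $m_i=L_i\cos\theta_i$. We take $R_1$ to be the harmonic extension. Inversion in $\Gamma$ shows that $\|R_1T_2\|=1$, so $\kappa=L_1/(L_2\cos\theta_2)$.

\begin{theorem}\label{thm:counter}
The following holds for this family of equations.
\begin{enumerate}
\item[(i)] If~\eqref{eq:sharp} fails, there are $L_1,L_2$ and $\eta^0\neq0$ such that the classical method satisfies $\|\eta^n\|_\Lambda\geq\|\eta^0\|_\Lambda$ for all $n$ and every choice of real parameters $s_n$.
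\item[(ii)] Consider any iteration in which $\eta^{n+1}$ is an affine combination of $\eta^j$ and $\Psi\eta^j$, $j\leq n$, with prescribed real coefficients. If $R=\kappa_0\cos\theta_2>1$, then for every $n$
\[
\sup_{\kappa\leq\kappa_0}\ \sup_{\eta^0\neq0}\frac{\|\eta^n\|_\Lambda}{\|\eta^0\|_\Lambda}\geq\exp\bigl(-3nR^{-1/\delta_*}\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The solutions on the subdomains are harmonic. Let $\vartheta$ be the polar angle and put $c_k=\coth(k\log2)$ for $k\geq1$. Separation of variables gives
\[
S_1e^{\ii k\vartheta}=L_1k(c_k\cos\theta_1+\ii\sin\theta_1)e^{\ii k\vartheta},\qquad S_2e^{\ii k\vartheta}=L_2k(c_k\cos\theta_2-\ii\sin\theta_2)e^{\ii k\vartheta}.
\]
So $\Psi$ maps $\operatorname{Re}(be^{\ii k\vartheta})$ to $\operatorname{Re}(z_kbe^{\ii k\vartheta})$, where
\[
z_k=-\frac{L_1}{L_2}\,\frac{c_k\cos\theta_1+\ii\sin\theta_1}{c_k\cos\theta_2-\ii\sin\theta_2}\longrightarrow\frac{L_1}{L_2}e^{-\ii\delta_*\pi/2}\qquad\text{as }k\to\infty .
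\]
By rotation invariance, the norm of $\operatorname{Re}(be^{\ii k\vartheta})$ is a multiple of $|b|$.

(i) Here $\delta_*<1$, so $\operatorname{Re}z_k>0$ for some large $k$. Choose $L_1/L_2$ so that $\operatorname{Re}z_k=1$, and let $\eta^0=\cos k\vartheta$. Each step multiplies $b$ by $1-s_n+s_nz_k=1+\ii s_n\operatorname{Im}z_k$, which has modulus at least one.

(ii) We have $\eta^n=P(\Psi)\eta^0$ for a real polynomial $P$ of degree at most $n$ with $P(1)=1$. Let $k\to\infty$ and let $L_1/L_2$ range over $(0,R]$. This shows that the supremum is at least the maximum $\mu$ of $|P|$ on the two straight sides of the sector $\{|z|<R,\ |\arg z|<\delta_*\pi/2\}$. Bernstein's inequality for the growth of a polynomial off a segment gives $|P|\leq(3+\sqrt8)^n\mu\leq6^n\mu$ for $|z|\leq R$. The map $z\mapsto(z/R)^{1/\delta_*}$ takes the sector to a half disc, so the circular arc has harmonic measure $\frac4\pi\arctan R^{-1/\delta_*}$ at $z=1$. The two-constants theorem now gives
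\[
1=|P(1)|\leq\mu\exp\Bigl(\frac{4\log6}\pi\,nR^{-1/\delta_*}\Bigr)\leq\mu\exp\bigl(3nR^{-1/\delta_*}\bigr).\qedhere
\]
\end{proof}

Part (i) applies in particular to adaptive choices of $s_n$ such as Aitken relaxation, which are common in practice; see~\cite{ST}. Part (ii) shows that at least $c\kappa^{1/\delta_*}$ sweeps are needed, in the worst case, to halve the error. Theorem~\ref{thm:abstract} gives the asymptotic convergence factor $1-c\kappa^{-1/\delta}$ for large $\kappa$ and every $\delta<\delta_*$, for all nonlinear equations in the class. The exponent is therefore optimal up to an arbitrarily small loss.

If $m_i/L_i=m/L$ on both subdomains, then $1/\delta_*\geq L/(2m)$, and the worst-case number of sweeps is exponential in $L/m$. A long memory, as required in Theorem~\ref{thm:harmonic}, is thus to be expected for strongly nonsymmetric equations. For such equations the preconditioned methods of~\cite{EHnn} may be the better choice in practice.

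\end{document}
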